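\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem*{Mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rG}{\mathrm{G}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Riem}{\mathrm{Riem}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\grad}{\mathrm{grad}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the asymptotics of $\rG_2$-monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

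\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fadel, Nagy and Oliveira on $\SU(2)$ monopoles of finite intermediate energy over asymptotically conical $\rG_2$-manifolds.

Finiteness of the mass, exponential decay of the transverse fields and the sharp decay of $\nabla\Phi$ all follow from one Bochner--Weitzenb\"ock formula and scalar elliptic estimates. Convergence to a pseudo-Hermitian--Yang--Mills connection then comes from a Chern--Simons identity on the link.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}

Donaldson and Segal \cite{DS} suggested counting monopoles on noncompact $\rG_2$-manifolds as a substitute for counting coassociative submanifolds. Such a count needs boundary conditions at infinity. Fadel, Nagy and Oliveira \cite{FNO} showed that, on an asymptotically conical (AC) manifold, these conditions are forced by finite intermediate energy and curvature decay. Their theorem underlies the recent work on large mass limits \cite{Li,FO}. The purpose of this note is to prove it with much less machinery.

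\subsection{Summary}

Let $(X^7,\varphi)$ be a complete noncompact $\rG_2$-manifold, with metric $g$ and $\psi=\ast\varphi$. Let $P\to X$ be a principal bundle with compact structure group. A \emph{$\rG_2$-monopole} consists of a smooth connection $\nabla$ on $P$, with curvature $F=F^7+F^{14}$, and a smooth section $\Phi$ of $\mathfrak g_P$, such that
\begin{equation}\label{eq:monopole}
\ast(F\wedge\psi)=\nabla\Phi .
\end{equation}
Its intermediate energy $\int_X(|F\wedge\psi|^2+|\nabla\Phi|^2)$ is finite exactly when $\nabla\Phi\in L^2$. If $|\Phi|$ has a limit $m$ at infinity, then $m$ is called the \emph{mass}.

The proof rests on three observations.
\begin{enumerate}
\item The bad term in the Bochner inequality for the size of the curvature is a multiple of $|\nabla\Phi|^2$. Adding a multiple of $|\Phi|^2$ cancels it.
\item The bad term in the Bochner inequality for the transverse fields contains a derivative of the curvature. Multiplying by $\eps+|F|^2+|\nabla\Phi|^2$ absorbs it.
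\item Once the transverse fields decay exponentially, only a scalar Poisson equation and an abelian connection are left.
\end{enumerate}

\subsection*{Main results}

The following is Main Theorem~2 of \cite{FNO}, together with the finiteness of the mass on which it depends.

\begin{Mtheorem}
Let $(X,\varphi)$ be an irreducible AC $\rG_2$-manifold with radius function $r$ and link $\Sigma$. Let $(\nabla,\Phi)$ be a $\rG_2$-monopole with structure group $\SU(2)$ and finite intermediate energy, and suppose that $|F^{14}|\to0$ as $r\to\infty$. Then:
\begin{enumerate}
\item[(i)] $|\Phi|$ converges uniformly to a constant $m\ge0$ as $r\to\infty$;
\item[(ii)] $|[\Phi,\nabla\Phi]|+|[\Phi,F]|$ decays exponentially in $r$;
\item[(iii)] $|\nabla\Phi|\lesssim r^{-6}$.
\end{enumerate}
Suppose in addition that $r^2|F^{14}|$ is bounded. Then:
\begin{enumerate}
\item[(iv)] there are an $\SU(2)$-bundle $P_\infty\to\Sigma$, a pseudo-Hermitian--Yang--Mills connection $\nabla_\infty$ on it, and a $\nabla_\infty$-parallel section $\Phi_\infty$ of $\mathfrak g_{P_\infty}$, such that $(\nabla,\Phi)|_{\{R\}\times\Sigma}\to(\nabla_\infty,\Phi_\infty)$ uniformly as $R\to\infty$.
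\end{enumerate}
\end{Mtheorem}

In (iv), convergence is measured in the fixed metric $g_\Sigma$ of the link, after a suitable identification of $P$ over the end with the pullback of $P_\infty$.

Part (i) is proved for any compact group and on a wider class of manifolds. See Theorem~\ref{thm:mass}, and Remark~\ref{rem:uniform} for its relation to Main Theorem~1 of \cite{FNO}. The Fredholm theory of \cite{FNO} is a separate subject and is not treated here.

\subsection*{Comparison with previous work}

In \cite[Sections 3--6]{FNO}, parts (i)--(iii) are obtained from a monotonicity formula, two $\eps$-regularity theorems, derivative estimates in Coulomb gauge, separate Bochner inequalities for $[\Phi,\nabla\Phi]$ and $[\Phi,F]$, and two rounds of Hardy--Agmon estimates followed by a further argument for the endpoint rate. None of these is needed below, and no estimate on a derivative of $F$ enters the case $m>0$.

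The overall plan goes back to Taubes \cite[Chapter IV]{JT}, and we keep the Green's function representation of $m^2-|\Phi|^2$ used there and in \cite{FNO}. Passing from exponential decay to a Poisson equation for $|\Phi|$ is also known in dimension three; see \cite{JT} and, for AC manifolds, Fadel \cite{Fadel}. The auxiliary functions in observations (1) and (2) are instances of Bernstein's method, and the second is modeled on Shi's derivative estimates for the Ricci flow \cite{Shi}.

For part (iv), \cite[Section 7]{FNO} uses Uhlenbeck compactness and then integrates the curvature bound along rays. In the metric $g_\Sigma$, that bound controls the radial derivative of the connection only by $r^{-1}$, which is not integrable, so we argue differently. We use the known description of instantons on the cone as Chern--Simons gradient lines \cite{HN}. For $m>0$, Hodge theory on $\Sigma$ finishes the proof. The statement also allows $m=0$, when $\nabla$ is a $\rG_2$-instanton. For this case alone we use Uhlenbeck's theorems and Simon's method \cite{Simon}, which Yang \cite{Yang} applied to isolated Yang--Mills singularities. The way we run that method is close to Colding--Minicozzi \cite{CM}.

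\subsection*{Organization}

Section~\ref{sec:pre} sets up notation and the Bochner--Weitzenb\"ock formula. Section~\ref{sec:mass} proves (i), Section~\ref{sec:AC} proves (ii) and (iii), and Section~\ref{sec:boundary} proves (iv).

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and conventions}

We write $\Delta=\rd^*\rd$, so that $\Delta v\ge0$ at a maximum of $v$. Constants, including those implicit in $\lesssim$, may depend on the manifold and on the monopole. On $\mathfrak{su}(2)$ we use the inner product $-2\,\mathrm{tr}(ab)$, for which the bracket is the cross product of $\R^3$. Recall that $g$ is Ricci-flat, that $\varphi$ and $\psi$ are closed, and that every $2$-form $F$ satisfies
\begin{equation}\label{eq:G2}
|F\wedge\psi|^2=3|F^7|^2,\qquad \ast F+F\wedge\varphi=\ast(F\wedge\psi)\wedge\psi .
\end{equation}

\subsection{Bounded geometry and the mean value inequality}

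Bounded geometry means that the injectivity radius is positive and that $\Riem$ and each of its derivatives are bounded.

\begin{lemma}\label{lem:mean}
Let $X$ have bounded geometry, and let $v\ge0$ be a smooth function with $\Delta v$ bounded above. If $\int_{B_1(x)}v$ is bounded in $x$, then $v$ is bounded. If $\int_{B_1(x)}v\to0$ as $x\to\infty$, then $v\to0$ at infinity.
\end{lemma}

\begin{proof}
The local maximum principle \cite[Theorem 9.20]{GT} gives $v(x)\lesssim \rho^{-7}\int_{B_\rho(x)}v+\rho^2$, uniformly in $x$ and in small $\rho>0$. For the first claim fix $\rho$. For the second let $x\to\infty$ and then $\rho\to0$.
\end{proof}

\subsection{Asymptotically conical $\rG_2$-manifolds}

Let $\Sigma^6$ be a closed nearly K\"ahler manifold. It carries an $\SU(3)$-structure $(\omega,\Omega_1+i\Omega_2)$ with $\rd\omega=3\Omega_1$ and $\rd\Omega_2=-2\omega^2$. The cone $(1,\infty)\times\Sigma$ has the torsion-free $\rG_2$-structure $\varphi_C=r^2\rd r\wedge\omega+r^3\Omega_1$, with metric $g_C=\rd r^2+r^2g_\Sigma$. We call $X$ \emph{AC with rate} $\nu<0$ if the complement of a compact set is identified with the cone in such a way that\footnote{The definition in \cite{FNO} asks this of $g-g_C$, which amounts to the same. Indeed, it gives $|\nabla_C^j\varphi|=O(r^{\nu-j})$ for $j\ge1$, and integration along rays produces a $\nabla_C$-parallel limit $\varphi_C$.}
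\[
|\nabla_C^j(\varphi-\varphi_C)|=O(r^{\nu-j})\qquad\text{for all } j\ge0 .
\]
Such a manifold has bounded geometry and $|\Riem|\to0$ at infinity. By the Bishop--Gromov inequality, $\Vol\,B_\rho(y)\gtrsim\rho^7$ for all $y$ and $\rho$. We fix $\delta$ with $0<\delta<\min(1,-\nu)$.

A connection on $\Sigma$ is \emph{pseudo-Hermitian--Yang--Mills} if its curvature is primitive of type $(1,1)$, that is, if $F^{0,2}=0$ and $\Lambda F=0$.

\subsection{One Bochner--Weitzenb\"ock formula}

We treat $F$ and $\nabla\Phi$ together. The connection $\nabla+\Phi\,\rd\tau$ on $X\times\R_\tau$ has curvature
\[
\FF=F+\nabla\Phi\wedge\rd\tau ,
\]
which we regard as a section of $(\Lambda^2\oplus\Lambda^1)\otimes\mathfrak g_P$ over $X$. For a monopole, \eqref{eq:G2} gives
\begin{equation}\label{eq:size}
|\FF|^2=|F^{14}|^2+\tfrac43|\nabla\Phi|^2 .
\end{equation}

\begin{lemma}\label{lem:BW}
Every $\rG_2$-monopole satisfies $\nabla^*\nabla\Phi=0$ and
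\begin{equation}\label{eq:BW}
\nabla^*\nabla\FF=[\Phi,[\Phi,\FF]]+\mathcal R\FF+Q,\qquad Q_{ij}=-2\sum_k[\FF_{ik},\FF_{jk}],
\end{equation}
where $\mathcal R$ acts only on the form indices and $|\mathcal R|\lesssim|\Riem|$. In particular,
\begin{align}
\Delta|\Phi|^2&=-2|\nabla\Phi|^2,\label{eq:Phi}\\
\Delta|\FF|^2&\le-2|\nabla\FF|^2+C(|\Riem|+|\FF|)\,|\FF|^2.\label{eq:Bochner}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:monopole} and \eqref{eq:G2}, we have $\ast\nabla\Phi=F\wedge\psi$ and $\ast F=\nabla\Phi\wedge\psi-F\wedge\varphi$. Applying $\rd_\nabla$ and the Bianchi identity gives $\nabla^*\nabla\Phi=0$ and $\rd_\nabla^*F=[\nabla\Phi,\Phi]$. These two equations say that $\nabla+\Phi\,\rd\tau$ is Yang--Mills on $X\times\R$. On $\tau$-independent forms its rough Laplacian is $\nabla^*\nabla-[\Phi,[\Phi,\cdot\,]]$. So \eqref{eq:BW} is the usual Weitzenb\"ock formula for a Yang--Mills curvature \cite[Theorem 3.10]{BL}. Pairing with $\Phi$ and $\FF$ gives the last two assertions, since $\langle[\Phi,[\Phi,\FF]],\FF\rangle\le0$.
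\end{proof}

\section{Finite mass and decay of the curvature}\label{sec:mass}

In this section the structure group is any compact group. We assume that $X$ is \emph{uniformly nonparabolic}, meaning that
\begin{equation}\label{eq:uniform}
\sup_{y\in X}\int_1^\infty\frac{\rho\,\rd\rho}{\Vol\,B_\rho(y)}<\infty .
\end{equation}
Every AC manifold satisfies this. We use two classical facts about complete manifolds with nonnegative Ricci curvature. Nonnegative harmonic functions are constant \cite{Yau}. If the integral in \eqref{eq:uniform} converges, then there is a minimal positive Green's function, and it satisfies \cite{LY}
\begin{equation}\label{eq:LY}
G(x,y)\asymp\int_{\dist(x,y)}^\infty\frac{\rho\,\rd\rho}{\Vol\,B_\rho(y)} .
\end{equation}

\begin{theorem}\label{thm:mass}
Let $(X,\varphi)$ have bounded geometry and satisfy \eqref{eq:uniform}. Let $(\nabla,\Phi)$ be a $\rG_2$-monopole with $\nabla\Phi\in L^2$ and $F^{14}\in L^\infty$. Then $\FF$ is bounded, and there is $m\ge0$ such that $|\Phi|\le m$ on $X$ and $|\Phi|\to m$ at infinity. If $|F^{14}|\to0$ at infinity, then so does $|\FF|$.
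\end{theorem}

\begin{proof}
By \eqref{eq:uniform}, \eqref{eq:LY} and bounded geometry, $G\lesssim1+\dist^{-5}$. Hence $\int_{B_1(x)}G(\cdot,y)$ is bounded uniformly in $x$ and $y$. By \eqref{eq:LY}, it tends to zero as $x\to\infty$ with $y$ fixed. Put $w=2\int_XG(\cdot,y)|\nabla\Phi|^2(y)\,\rd y$. Then $w$ is locally integrable, and dominated convergence gives
\begin{equation}\label{eq:w}
\int_{B_1(x)}w\to0\qquad\text{as }x\to\infty .
\end{equation}
By \eqref{eq:Phi}, $w+|\Phi|^2$ is nonnegative and weakly harmonic, so it is a constant $m^2$. Thus $w=m^2-|\Phi|^2$ and $|\Phi|\le m$.

Next let $q=(1+|\FF|^2)^{1/2}$. Since $|\rd q|\le|\nabla\FF|$, inequality \eqref{eq:Bochner} gives
\[
q\,\Delta q=\tfrac12\Delta|\FF|^2+|\rd q|^2\lesssim q^3 .
\]
By \eqref{eq:size} and the bound on $F^{14}$, it follows that $\Delta q\le K(1+2|\nabla\Phi|^2)$ for some constant $K$. Together with \eqref{eq:Phi}, this yields
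\[
\Delta\bigl(q+K|\Phi|^2\bigr)\le K .
\]
The integrals of $q+K|\Phi|^2$ over unit balls are bounded, by \eqref{eq:size} and $\nabla\Phi\in L^2$. So Lemma~\ref{lem:mean} shows that $\FF$ is bounded.

Now $\Delta w$ and $\Delta|\FF|^2$ are bounded above. Lemma~\ref{lem:mean} and \eqref{eq:w} give $w\to0$. If $|F^{14}|\to0$, then $\int_{B_1(x)}|\FF|^2\to0$ by \eqref{eq:size}, and the same lemma gives $|\FF|\to0$.
\end{proof}

This proves part (i) of the Main Theorem. If $m=0$, then $\Phi\equiv0$, and parts (ii) and (iii) are trivial.

\begin{remark}\label{rem:uniform}
Main Theorem~1 of \cite{FNO} asserts finite mass under nonparabolicity alone, that is, without the supremum in \eqref{eq:uniform}. Its proof \cite[Theorem 4.1]{FNO} chooses a radius $\rho$, independent of $x$, such that $G(x,\cdot)$ is small outside $B_\rho(x)$. By \eqref{eq:LY}, such a choice implies \eqref{eq:uniform}. So Theorem~\ref{thm:mass} covers every manifold to which that argument applies. We do not know whether \eqref{eq:uniform} is automatic for nonparabolic $\rG_2$-manifolds of bounded geometry, and we make no claim without it. The question does not affect the Main Theorem.
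\end{remark}

\section{Decay along the conical end}\label{sec:AC}

In this section we assume the hypotheses of parts (i)--(iii), and that $m>0$. We work far out on the end, where $u=|\Phi|\ge m/2$, and $o(1)$ refers to $r\to\infty$. By Theorem~\ref{thm:mass}, we have $u=m+o(1)$ and $|\FF|=o(1)$. Set
\[
\sigma=\Phi/u,\qquad T=[\sigma,\FF].
\]
Then $|T|$ is the norm of the part of $\FF$ orthogonal to $\sigma$. From $\nabla\Phi=\rd u\otimes\sigma+u\nabla\sigma$ we get
\begin{equation}\label{eq:split}
|\rd u|\le|\FF|,\qquad u|\nabla\sigma|\le|T|\le|\FF|,\qquad |\nabla\Phi|\le|\rd u|+|T| .
\end{equation}
Expanding $\nabla^*\nabla(u\sigma)=0$ and using $\langle\nabla^*\nabla\sigma,\sigma\rangle=|\nabla\sigma|^2$ gives
\begin{equation}\label{eq:sigma}
\Delta u=-u|\nabla\sigma|^2,\qquad \nabla^*\nabla\sigma=|\nabla\sigma|^2\sigma+2u^{-1}\nabla_{\grad\,u}\sigma .
\end{equation}

\subsection{The transverse fields}

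Since $[\Phi,F]$ and $[\Phi,\nabla\Phi]$ are the components of $uT$, the next result proves part (ii).

\begin{proposition}\label{prop:exp}
$|T|\lesssim e^{-mr/4}$.
\end{proposition}

\begin{proof}
The Leibniz rule gives
\[
\nabla^*\nabla T=[\sigma,\nabla^*\nabla\FF]-2\sum_i[\nabla_i\sigma,\nabla_i\FF]+[\nabla^*\nabla\sigma,\FF].
\]
By \eqref{eq:BW}, the first term equals $-u^2T+\mathcal RT+[\sigma,Q]$, and $|[\sigma,Q]|\lesssim|\FF||T|$ by the Jacobi identity. By \eqref{eq:split} and \eqref{eq:sigma}, the other two terms are $O(|\nabla\FF||T|)$ and $O(|\FF|^2|T|)$. Pairing with $T$, and recalling \eqref{eq:Bochner}, we find a constant $C>0$ such that
\begin{align*}
\Delta|T|^2&\le-2|\nabla T|^2-(2m^2-o(1))|T|^2+2C|\nabla\FF||T|^2,\\
\Delta|\FF|^2&\le-2|\nabla\FF|^2+o(1).
\end{align*}

Let $\eps=m^2/(4C^2)$ and $b=\eps+|\FF|^2$. For large $r$ we have $8|\FF|^2\le b\le2\eps$. Consider
\[
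\Delta(b|T|^2)=b\,\Delta|T|^2+|T|^2\Delta|\FF|^2-2\langle\rd|\FF|^2,\rd|T|^2\rangle .
\]
The right side contains the good terms $-2b|\nabla T|^2$ and $-2|\nabla\FF|^2|T|^2$. They absorb the two bad ones, because
\begin{align*}
2\bigl|\langle\rd|\FF|^2,\rd|T|^2\rangle\bigr|\le8|\FF||\nabla\FF||T||\nabla T|&\le|\nabla\FF|^2|T|^2+2b|\nabla T|^2,\\
2Cb|\nabla\FF||T|^2&\le|\nabla\FF|^2|T|^2+C^2b^2|T|^2 .
\end{align*}
Since $b\ge\eps$ and $C^2b\le m^2/2$, what remains is
\[
\Delta(b|T|^2)\le-(2m^2-C^2b-o(1))\,b|T|^2\le-m^2\,b|T|^2
\]
on a region $r\ge R$.

After increasing $R$, we also have $\Delta e^{-mr/2}=-(m^2/4+o(1))e^{-mr/2}\ge-m^2e^{-mr/2}$ there. Choose $M>0$ so that $z=b|T|^2-Me^{-mr/2}$ is nonpositive at $r=R$. Then $\Delta z\le-m^2z$, so $z$ has no positive interior maximum. As $z\to0$ at infinity, $z\le0$ for $r\ge R$.
\end{proof}

\subsection{The sharp rate}

The next result proves part (iii).

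\begin{proposition}\label{prop:sharp}
$0\le m-|\Phi|\lesssim r^{-5}$ and $|\nabla\Phi|\lesssim r^{-6}$.
\end{proposition}

\begin{proof}
The function $v=m-u\ge0$ tends to zero. By \eqref{eq:split}, \eqref{eq:sigma} and Proposition~\ref{prop:exp},
\[
0\le\Delta v\lesssim e^{-mr/2}.
\]
On an AC end, $\Delta r^{-k}=-k(k-5)r^{-k-2}+O(r^{-k-2+\nu})$. Hence $W=r^{-5}-r^{-5-\delta}$ satisfies $W>0$ and $\Delta W\gtrsim r^{-7-\delta}$ on a region $r\ge R$. For large $M$, the function $v-MW$ is subharmonic there, is nonpositive at $r=R$, and tends to zero. Therefore $v\le MW\lesssim r^{-5}$.

Now apply the interior gradient estimate \cite[Theorem 8.32]{GT} on the ball $B$ about $x$ whose radius is a small fixed multiple of $r=r(x)$. After rescaling, these balls have uniformly controlled geometry, so
\[
|\rd v|(x)\lesssim r^{-1}\sup_B|v|+r\sup_B|\Delta v|\lesssim r^{-6}.
\]
Finally, $|\nabla\Phi|\le|\rd v|+|T|$ by \eqref{eq:split}.
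\end{proof}

\section{The limit on the link}\label{sec:boundary}

We now assume also that $r^2|F^{14}|$ is bounded, and prove part (iv). Define a connection $A$ over the end by
\[
A=\nabla\quad\text{if }m=0,\qquad A=\nabla-[\sigma,\nabla\sigma]\quad\text{if }m>0 .
\]
In the second case $\sigma$ is $A$-parallel, so $A$ is a connection on the $\rU(1)$-subbundle determined by $\sigma$. Writing $c=[\sigma,\nabla\sigma]$, we have $F=F_A+\rd_Ac+\frac12[c\wedge c]$. Here $\rd_Ac$ is orthogonal to $\sigma$, while the other two terms are multiples of $\sigma$. Thus $|\rd_Ac|\le|T|$, and both $\nabla-A$ and $F-F_A$ decay exponentially. In either case, \eqref{eq:G2} and part (iii) give
\begin{equation}\label{eq:A}
|F_A|\lesssim r^{-2},\qquad|\ast F_A+F_A\wedge\varphi|\lesssim r^{-6}.
\end{equation}

\subsection{The Chern--Simons identity}

From now on $\ast$ and $|\cdot|$ refer to $g_\Sigma$, and $\|\cdot\|$ is the $L^2(\Sigma)$-norm. For a $2$-form $\beta$ on $\Sigma$, put
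\[
D\beta=\ast\beta+\beta\wedge\omega .
\]
The pointwise operator $\ast D$ is symmetric. Its eigenvalue is $3$ on $\omega$, is $2$ on forms of type $(2,0)+(0,2)$, and is $0$ on primitive $(1,1)$-forms. So a connection $a$ is pseudo-Hermitian--Yang--Mills exactly when $DF_a=0$. Moreover,
\begin{equation}\label{eq:algebra}
|\beta\wedge\Omega_1|\lesssim|D\beta|,\qquad|\langle\beta\wedge D\beta\rangle|\lesssim|D\beta|^2 .
\end{equation}

Let $t=\log r$. In radial gauge, $A$ is a path $a(t)$ of connections on a fixed bundle over $\Sigma$, and
\[
F_A=\rd t\wedge\alpha+\beta,\qquad\alpha=\dot a,\quad\beta=F_{a(t)} .
\]
The first bound in \eqref{eq:A} says that $\alpha$ and $\beta$ are uniformly bounded. In the second bound we replace $\varphi$ by $\varphi_C=e^{3t}(\rd t\wedge\omega+\Omega_1)$ and $g$ by $g_C$, at the cost of an error $O(r^{\nu-2})$. Separating the terms without and with $\rd t$ then gives
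\begin{equation}\label{eq:flow}
\ast\alpha+\beta\wedge\Omega_1=O(e^{-\delta t}),\qquad D\beta+\alpha\wedge\Omega_1=O(e^{-\delta t}).
\end{equation}
Define
\[
N(t)=\int_\Sigma\langle\beta\wedge\beta\rangle\wedge\omega,\qquad E(t)=\|\alpha\|^2+e^{-\delta t},\qquad H(t)=\int_t^\infty E .
\]

\begin{lemma}\label{lem:CS}
The function $N$ has a limit $N_\infty$ as $t\to\infty$, and
\[
\|D\beta\|^2\lesssim E,\qquad H\lesssim|N-N_\infty|+e^{-\delta t}.
\]
In particular, $E$ is integrable.
\end{lemma}

\begin{proof}
The first estimate follows from the second equation in \eqref{eq:flow}. Using $\dot\beta=\rd_a\alpha$, the Bianchi identity, $\rd\omega=3\Omega_1$ and the first equation in \eqref{eq:flow}, we compute
\[
\dot N=2\int_\Sigma\langle\rd_a\alpha\wedge\beta\rangle\wedge\omega=6\int_\Sigma\langle\alpha\wedge\beta\rangle\wedge\Omega_1=-6\|\alpha\|^2+O(e^{-\delta t}).
\]
Since $N$ is bounded, integrating this identity proves the remaining claims.
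\end{proof}

\subsection{Positive mass}

\begin{proof}[Proof of part \textup{(iv)} when $m>0$]
The $a(t)$ are connections on a $\rU(1)$-bundle over $\Sigma$. We identify the Lie algebra $\R\sigma$ with $\R$, so the $\beta(t)$ are closed real $2$-forms in one cohomology class. Let $a_\infty$ be a connection whose curvature $\beta_\infty$ is the harmonic form in this class.

The link has positive Ricci curvature, so $b_1(\Sigma)=0$. Hodge theory therefore gives, smoothly in $t$,
\[
a(t)-a_\infty=\xi(t)+\rd\chi(t),\qquad\rd^*\xi=0,\qquad\rd\xi=\beta-\beta_\infty,
\]
with $\|\xi\|_{L^p_1}\lesssim\|\rd\xi\|_{L^p}$ for $1<p<\infty$. Since $\rd\xi$ is $L^2$-orthogonal to $\beta_\infty$, Stokes' theorem and \eqref{eq:algebra} give
\[
\|\rd\xi\|^2=\int_\Sigma\rd\xi\wedge\ast\beta=\int_\Sigma\rd\xi\wedge D\beta-3\int_\Sigma\xi\wedge\beta\wedge\Omega_1\lesssim\|\rd\xi\|\,\|D\beta\| .
\]
By Lemma~\ref{lem:CS}, we conclude that $\|\xi\|^2+\|\rd\xi\|^2\lesssim E$ is integrable in $t$.

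This has two consequences. First, the constant $\|D\beta_\infty\|^2\lesssim\|D\beta\|^2+\|\rd\xi\|^2\lesssim E$ is integrable in $t$, so it vanishes. Thus $a_\infty$ is pseudo-Hermitian--Yang--Mills. Second, $\dot\xi$ is an $L^2$-orthogonal projection of $\alpha$, so $\|\xi\|$ is a Lipschitz and square integrable function of $t$. Hence $\|\xi\|\to0$. As $\xi$ is bounded in $L^7_1(\Sigma)$, which embeds compactly in $C^0(\Sigma)$, it follows that $\xi\to0$ uniformly.

The $\rU(1)$ gauge transformation generated by $\chi$ removes $\rd\chi$ on each slice and fixes $\sigma$. In this gauge $a(t)\to a_\infty$ and $\Phi=u\sigma\to m\sigma$ uniformly, while $\nabla-A$ decays exponentially. So we may take $(P_\infty,\nabla_\infty)$ to be the $\SU(2)$-bundle and connection induced by $a_\infty$, and $\Phi_\infty=m\sigma$.
\end{proof}

\subsection{Zero mass}

Here $\Phi\equiv0$, and $\nabla$ is Yang--Mills by the proof of Lemma~\ref{lem:BW}. We use three standard facts. The first two follow from Uhlenbeck's gauge fixing \cite{Uhl} and elliptic regularity.
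\begin{enumerate}
\item[(A)] A bound for the curvature of a Yang--Mills connection on a ball of controlled geometry bounds all covariant derivatives of the curvature on a smaller ball.
\item[(B)] On a closed manifold, a family of connections with uniform bounds on the curvature and on each of its covariant derivatives is precompact in $C^\infty$ modulo gauge.
\item[(C)] (\L ojasiewicz--Simon inequality; see \cite[Lemma 12]{Yang} and \cite[Theorem 3.2]{Feehan}.) If $a_0$ is a smooth Yang--Mills connection on a closed manifold, then there is $\theta\in[\frac12,1)$ such that, for all $a$ in a $C^\infty$-neighborhood of $a_0$,
\[
\bigl|\|F_a\|^2-\|F_{a_0}\|^2\bigr|^\theta\lesssim\|\rd_a^*F_a\|_{C^0}.
\]
\end{enumerate}

\begin{proof}[Proof of part \textup{(iv)} when $m=0$]
Apply (A) on rescaled balls of radius proportional to $r$. This shows that $\nabla_a^j\alpha$ and $\nabla_a^j\beta$ are uniformly bounded for each $j$. By (B), the $a(t)$ are precompact modulo gauge. Interpolating between $L^2$ and a high $C^k$-norm gives, for all $j\ge0$ and $\eps\in(0,1)$,
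\begin{equation}\label{eq:interp}
\|\nabla_a^j\alpha\|_{C^0}\lesssim\|\alpha\|^{1-\eps},\qquad\|\nabla_a^jD\beta\|_{C^0}\lesssim\|D\beta\|^{1-\eps}.
\end{equation}
The definition of $D$, the Bianchi identity and \eqref{eq:algebra} also give
\begin{equation}\label{eq:YM}
\rd_a{\ast\beta}=\rd_aD\beta-3\beta\wedge\Omega_1,\qquad N=-\|\beta\|^2+O(\|D\beta\|^2).
\end{equation}
The first identity holds for the curvature of any connection on $\Sigma$. It shows that pseudo-Hermitian--Yang--Mills connections are Yang--Mills.

We claim that, for some $\kappa\in(1,2)$ and all large $t$,
\begin{equation}\label{eq:Loj}
|N-N_\infty|\lesssim\|D\beta\|^\kappa .
\end{equation}
Otherwise there are $t_i\to\infty$ with $|N(t_i)-N_\infty|>i\,\|D\beta(t_i)\|^{1+1/i}$. Then $\|D\beta(t_i)\|\to0$. So a subsequence of $a(t_i)$ converges smoothly, modulo gauge, to a pseudo-Hermitian--Yang--Mills connection $a_0$, and $N_\infty=-\|F_{a_0}\|^2$. Along this subsequence, (C), \eqref{eq:interp} and \eqref{eq:YM} give
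\[
|N-N_\infty|\lesssim\|\rd_a^*\beta\|_{C^0}^{1/\theta}+\|D\beta\|^2\lesssim\|D\beta\|^{(1-\eps)/\theta}.
\]
For $\eps<1-\theta$ the last exponent exceeds $1$, which contradicts the choice of $t_i$. This proves \eqref{eq:Loj}.

Since $E$ is bounded, Lemma~\ref{lem:CS} and \eqref{eq:Loj} give $H\lesssim E^{\kappa/2}=(-\dot H)^{\kappa/2}$. Integrating, we get $H(t)\lesssim t^{-p}$ with $p=\kappa/(2-\kappa)>1$. By H\"older's inequality,
\[
\int_S^{2S}\|\alpha\|^{1-\eps}\,\rd t\le S^{(1+\eps)/2}H(S)^{(1-\eps)/2}\lesssim S^{((1+\eps)-p(1-\eps))/2}.
\]
For small $\eps$ the exponent is negative. Summing over dyadic $S$ and using \eqref{eq:interp}, we find
\[
\int^\infty\|\nabla_a^j\dot a\|_{C^0}\,\rd t<\infty\qquad\text{for every }j\ge0 .
\]
The case $j=0$ shows that $a(t)$ converges uniformly. If $a(t)$ converges in $C^{j-1}$, then $\|\dot a\|_{C^j}\lesssim\sum_{i\le j}\|\nabla_a^i\dot a\|_{C^0}$, so it converges in $C^j$. Hence $a(t)$ converges smoothly to a connection $\nabla_\infty$. Since $\|D\beta\|^2$ is integrable in $t$, we have $DF_{\nabla_\infty}=0$. Taking $\Phi_\infty=0$ completes the proof of the Main Theorem.
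\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} J.-P. Bourguignon and H. B. Lawson, \emph{Stability and isolation phenomena for Yang--Mills fields}, Comm. Math. Phys. \textbf{79} (1981), 189--230.

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{On uniqueness of tangent cones for Einstein manifolds}, Invent. Math. \textbf{196} (2014), 515--588.

\bibitem{DS} S. K. Donaldson and E. Segal, \emph{Gauge theory in higher dimensions, II}, Surv. Differ. Geom. \textbf{16} (2011), 1--41.

\bibitem{Fadel} D. Fadel, \emph{Asymptotics of finite energy monopoles on AC $3$-manifolds}, J. Geom. Anal. \textbf{33} (2023); arXiv:2112.00063.

\bibitem{FNO} D. Fadel, \'A. Nagy and G. Oliveira, \emph{The asymptotic geometry of $\rG_2$-monopoles}, Mem. Amer. Math. Soc. (2024); arXiv:2009.06788.

\bibitem{FO} D. Fadel and G. Oliveira, \emph{Large mass limits of $\rG_2$ and Calabi--Yau monopoles: calibrated concentration, Higgs zeros, and abelianization}, arXiv:2608.05128.

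\bibitem{Feehan} P. M. N. Feehan, \emph{Energy gap for Yang--Mills connections, II: Arbitrary closed Riemannian manifolds}, Adv. Math. \textbf{312} (2017), 547--587; arXiv:1502.00668. The inequality used here is proved in P. M. N. Feehan and M. Maridakis, arXiv:1510.03815.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{HN} D. Harland and C. N\"olle, \emph{Instantons and Killing spinors}, J. High Energy Phys. (2012), no.~3, 082; arXiv:1109.3552.

\bibitem{JT} A. Jaffe and C. Taubes, \emph{Vortices and monopoles}, Birkh\"auser, 1980.

\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986), 153--201.

\bibitem{Li} Y. Li, \emph{The large mass limit of $\rG_2$ and Calabi--Yau monopoles}, arXiv:2503.12075.

\bibitem{Shi} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. \textbf{30} (1989), 223--301.

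\bibitem{Simon} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. \textbf{118} (1983), 525--571.

\bibitem{Uhl} K. Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. \textbf{83} (1982), 31--42.

\bibitem{Yang} B. Yang, \emph{The uniqueness of tangent cones for Yang--Mills connections with isolated singularities}, Adv. Math. \textbf{180} (2003), 648--691; arXiv:math/0203077.

\bibitem{Yau} S.-T. Yau, \emph{Harmonic functions on complete Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{28} (1975), 201--228.

\end{thebibliography}

\end{document}
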